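\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ah}{a_{\hom}}

\title[The order of two-scale expansions]{How far does the two-scale expansion go in stochastic homogenization?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider elliptic equations on $\Z^d$ with stationary ergodic conductances, and ask up to which order their solutions have a two-scale expansion. Among media with a trivial or finite tail $\sigma$-field, we prove that the expansion holds to all orders if and only if the medium is periodic. For every non-constant finite range function of i.i.d.\ variables in dimension $d\geq2$, we prove that it fails at each order $n\geq d/2+2$, whatever the range. Disorder alone does not cause these limitations. In every dimension, any i.i.d.\ medium can be changed on an arbitrarily small fraction of the edges so that it has bounded stationary correctors of all orders, and an expansion with a stretched exponentially small error.
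\end{abstract}
\maketitle

\section{Main result}

In a periodic medium the two-scale expansion can be continued to any order. For i.i.d.\ conductances satisfying a log-Sobolev inequality, Gu \cite{Gu} justified it up to any order $n<d/2$ by constructing stationary correctors of these orders. It is commonly held that random media go no further. This belief rests on the fluctuations of size $\eps^{d/2}$, whose limiting variance must be shown to be non-zero model by model. We study the question without any such non-degeneracy assumption.

Let $(\tau_x)_{x\in\Z^d}$ be an ergodic measure preserving action on a probability space $(\Omega,\P)$ with expectation $\la\cdot\ra$. A random variable $\varphi$ is identified with the stationary field $\varphi(x)=\varphi\circ\tau_x$. A \emph{medium} is a stationary field $a=\mathrm{diag}(a_1,\ldots,a_d)$ with $a_i\in[\delta,1]$, where $\delta\in(0,1)$ is fixed. The number $a_i(x)$ is the conductance $a_{xy}=a_{yx}$ of the edge from $x$ to $y=x+e_i$, and
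\[
Lu(x)=\nabla^*a\nabla u(x)=\sum_{y\sim x}a_{xy}(u(x)-u(y)).
\]
We fix $\alpha>0$. For a Schwartz function $f$, we study the same equation as \cite{Gu}:
\begin{equation}\label{eq:pde}
\big(\alpha+\nabla_\eps^*a(\tfrac x\eps)\nabla_\eps\big)u_\eps(x)=f(x),\qquad x\in\eps\Z^d.
\end{equation}
Errors are measured by $\|v\|_{2,\eps}^2=\eps^d\sum_{x\in\eps\Z^d}\la|v(x)|^2\ra$.

\subsection{High order correctors}
The correctors of \eqref{eq:pde} are indexed by $m=(j,\beta)\in\N\times\N^d$, with \emph{order} $|m|=2j+|\beta|$. Their equations are summarized by an identity between formal power series in $(\lambda,\theta)$:
\begin{equation}\label{eq:formal}
(\lambda+L)\big(e^{\theta\cdot x}\psi\big)=\Lambda e^{\theta\cdot x},\qquad
\psi=\sum_m\lambda^j\theta^\beta\psi_m(x),\quad \Lambda=\sum_m\lambda^j\theta^\beta\Lambda_m,
\end{equation}
with $\psi_0=1$ and $\Lambda_0=0$. Coefficient by coefficient, this reads
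\begin{equation}\label{eq:cor}
L\psi_m=\Lambda_m+S_m,
\end{equation}
where, with $\psi_{(-1,\beta)}=0$,
\[
S_m(x)=-\psi_{(j-1,\beta)}(x)+\sum_{i=1}^d\sum_{\pm}\sum_{l=1}^{\beta_i}\frac{(\pm1)^l}{l!}a_{x,x\pm e_i}\psi_{(j,\beta-le_i)}(x\pm e_i).
\]
We say that $a$ has \emph{stationary correctors up to order $n$} if \eqref{eq:cor} is solved for $|m|\leq n$ by stationary fields $\psi_m\in L^2(\Omega)$ and constants $\Lambda_m$. The first order correctors are $\phi_i=\psi_{(0,e_i)}$. The indices with $j\geq1$ account for the massive term, as in \cite[Section 4.1]{Gu}.

\subsection{Two-scale expansions}
We allow a very general ansatz. We say that $u_\eps$ has a \emph{two-scale expansion of order $n$} if there are finitely many $\varphi_1,\ldots,\varphi_J\in L^2(\Omega)$, independent of $\eps$, and deterministic $g_{l,\eps}\in\ell^2(\eps\Z^d)$ such that
\begin{equation}\label{eq:exp}
\Big\|u_\eps-\sum_{l=1}^Jg_{l,\eps}(x)\varphi_l(\tfrac x\eps)\Big\|_{2,\eps}=o(\eps^n)\qquad\text{as }\eps\to0.
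\end{equation}
The expansions of \cite{Gu} have this form. Let $\cT=\bigcap_s\sigma(a(x):|x|_\infty>s)$ be the tail $\sigma$-field, taken modulo null sets. We call $a$ \emph{periodic} if, for some $K$, almost every realization is $K\Z^d$-periodic.

\begin{thm}\label{t:rigid}
Let $d\geq1$. For any medium the following are equivalent:
\begin{itemize}
\item[(i)] for some $f\neq0$, the solution $u_\eps$ has a two-scale expansion of every order;
\item[(ii)] the same holds for every $f$;
\item[(iii)] there are stationary correctors of every order.
\end{itemize}
They imply that the first order correctors are $\cT$-measurable. If $\cT$ is finite, they hold if and only if $a$ is periodic.
\end{thm}

\begin{rem}
The tail is trivial under finite range of dependence, for extremal Gibbs fields, and under strong mixing, at any rate, between a finite set and the exterior of a large ball. Such a medium has expansions of all orders only if it is constant. If a $K\Z^d$-stationary field with trivial tail is made stationary by a uniform shift, then tail events have probabilities in $K^{-d}\Z$, so $\cT$ is finite. This covers random checkerboards.
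\end{rem}

For the most common class of models we can locate the breakdown. We call $a$ a \emph{block factor} if $a(x)=A((X_{x+y})_{|y|_\infty\leq r})$ for some i.i.d.\ variables $X_x$, some $r<\infty$ and some measurable $A$.

\begin{thm}\label{t:barrier}
Let $d\geq2$, let $a$ be a non-constant block factor, and let $f\neq0$. Then $u_\eps$ has no two-scale expansion of any order $n\geq d/2+2$.
\end{thm}

Thus no local rule, however large its range, gains more than two orders over the expansion of \cite{Gu}.

\subsection{Random media beyond the order $d/2$}
The hypotheses on the medium in these theorems cannot be dropped. A \emph{cell} of side $K$ is a configuration of $a$ on $C_K=\{0,\ldots,K-1\}^d$.

\begin{thm}\label{t:checker}
For every $d,n\geq1$ there are two distinct cells, of the same side $K\leq C(d)n^{d+1}$, with the following property. Tile $\Z^d$ by independent fair choices between them, and shift uniformly. The resulting medium has bounded stationary correctors up to order $n+2$, and a two-scale expansion of order $n$ for every $f$.
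\end{thm}

\begin{thm}\label{t:dense}
Let $d\geq1$, let $a$ be a medium with finite range of dependence, and let $\eta>0$. There is a medium $\tilde a$, jointly stationary and ergodic with a copy of $a$, such that:
\begin{itemize}
\item[(i)] $\tilde a(0)$ lies in the support of the law of $a(0)$, and $\P(\tilde a(0)\neq a(0))\leq\eta$.
\item[(ii)] $\tilde a$ has stationary correctors of every order. They satisfy
\[
\|\psi_m\|_\infty\leq(C|m|^\gamma)^{|m|},\qquad \gamma=8d(d+2)(d+3).
\]
\item[(iii)] If $\hat f$ has compact support, there are deterministic functions $\bar u_\eps$ and integers $N_\eps$ such that the solution $\tilde u_\eps$ in the medium $\tilde a$ satisfies, for small $\eps$,
\[
\Big\|\tilde u_\eps-\sum_{|m|\leq N_\eps}\eps^{|m|}\alpha^j\psi_m(\tfrac x\eps)\partial^\beta\bar u_\eps\Big\|_{2,\eps}\leq C\exp(-c\eps^{-1/\gamma}).
\]
\end{itemize}
\end{thm}

\begin{rem}
If $a$ is an i.i.d.\ mixture of two phases, then $\tilde a$ is made of the same two phases. By Fano's inequality, its entropy per site tends to that of $a$ as $\eta\to0$.
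\end{rem}

Stationary first order correctors were obtained by Gloria and Otto \cite{GO}, and correctors of order $n<d/2$ in \cite{Gu,BFFO,DO}. The non-degeneracy of the fluctuations at order $\eps^{d/2}$ is studied for i.i.d.\ and Gaussian models in \cite{DGO,DFG}. The ensemble average $\la u_\eps\ra$ can be expanded further than $u_\eps$ itself; see \cite{B,KL,D,DLP}. We are not aware of an earlier obstruction for general mixing media, nor of earlier two-phase media in $d\geq2$ with positive entropy and correctors of all orders. The generating series \eqref{eq:formal} is a variant of the Taylor--Bloch waves of \cite{BG}. Our Fourier representation goes back to \cite{CN}, and an equivalence related to that of (i)--(iii) in Theorem~\ref{t:rigid} appears in \cite[Section 2]{DLP}.

To prove Theorem~\ref{t:rigid}, we resample the medium in a box and show that the change is invisible to all formal Bloch waves. The cutoff argument is modeled on the proof by Ghosh and Lebowitz \cite{GL} that infinitely hyperuniform fields are rigid. Here the test functions are themselves random, and we prove that they are complete by a volume versus boundary count in the spirit of Delyon and Souillard \cite{DS}. The Perron--Frobenius theorem then shows that an invisible change is zero.

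Theorem~\ref{t:barrier} rests on a conservation law: an expansion of order $d/2+2$ forces $\sum_x\phi_i(x)^2$ to be unchanged by local resampling. A defect placed inside a large homogeneous region increases this sum. Such regions exist by the Ramsey argument of \cite{AF,HSW}. We control the defect by the compactness method of Avellaneda and Lin \cite{AL} and by the duality between multipoles and harmonic polynomials, for which see \cite{BGO}.

For Theorems~\ref{t:checker} and~\ref{t:dense} we glue cells whose periodic correctors agree on the boundary. Tiles with compatible fields were used numerically in \cite{NKZ}, and the selection of samples by their statistics in \cite{LLM}. The counting is a nonlinear counterpart of that for spectral-null codes \cite{RSV}; see \cite{LK} for recent constructions of hyperuniform fields of high order.

Section~\ref{s:equiv} relates expansions to correctors. Theorems~\ref{t:rigid} and~\ref{t:barrier} are proved in Sections~\ref{s:rigid} and~\ref{s:barrier}. The constructions are in Section~\ref{s:constr}, and Section~\ref{s:disc} discusses what remains open.

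\subsection{Notations}
\begin{itemize}
\item $\nabla_iu(x)=u(x+e_i)-u(x)$, $\nabla^*$ is the adjoint of $\nabla$, and $\nabla_\eps,\nabla_\eps^*$ are the difference quotients on $\eps\Z^d$.
\item $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Sums with no index are over $\Z^d$.
\item $Q_s=[-s,s]^d\cap\Z^d$ and $[v]_s=(s^{-d}\sum_{Q_s}|v|^2)^{1/2}$ for $s\geq1$.
\item $\psi^N$ and $\Lambda^N$ are the series \eqref{eq:formal} restricted to $|m|\leq N$.
\item For a second configuration $a'$, the associated objects carry a prime. We put $b=a'-a$ and $B=L'-L=\nabla^*b\nabla$.
\end{itemize}

\section{Correctors and two-scale expansions}\label{s:equiv}

\subsection{The corrector equations}
On $L^2(\Omega)$ define
\[
\cL_\theta\varphi=\sum_{y\sim0}a_{0y}\big(\varphi-e^{\theta\cdot y}\varphi(y)\big),
\]
so that \eqref{eq:formal} reads $(\lambda+\cL_\theta)\psi=\Lambda$. For imaginary $\theta$ this operator is self-adjoint and non-negative. By ergodicity, the kernel of $\cL_0$ consists of the constants.

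The equations are preserved if we condition on $a$, and if we divide $\psi$ and $\Lambda$ by the series $\la\psi\ra$. Except in Theorem~\ref{t:dense} and Proposition~\ref{p:suff}, we therefore assume that the $\psi_m$ are functions of $a$, with mean zero for $m\neq0$. They are then unique. We have $\psi_{(1,0)}=0$, and
\begin{equation}\label{eq:low}
\Phi_i:=x_i+\phi_i,\quad\chi_i:=-\psi_{(1,e_i)}\qquad\text{satisfy}\qquad L\Phi_i=0,\quad L\chi_i=\phi_i.
\end{equation}
Since $\Lambda_m=-\la S_m\ra$, we also have
\begin{equation}\label{eq:symbol}
\Lambda=\lambda-\theta\cdot\ah\theta+\text{terms of order}\geq3,
\end{equation}
where $\ah e_i=\la a\nabla\Phi_i\ra$ defines the usual positive definite homogenized matrix.

For a smooth function $\bar u$ on $\R^d$, set $\sF_\lambda^N\bar u=\sum_{|m|\leq N}\lambda^j\psi_m\partial^\beta\bar u$. For a polynomial $q$ of degree at most $N$, write $\sF q=\sF^N_0q$. The coefficient of $\theta^\beta$ in $e^{\theta\cdot x}\psi(0,\theta)$ is $\sF(x^\beta/\beta!)$, so
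\begin{equation}\label{eq:poly}
L\sF q=\Lambda(0,\partial)q.
\end{equation}

\begin{lem}\label{l:taylor}
Assume that there are stationary correctors up to order $N$. Let $\eps\leq1$ and $|\lambda|\les\eps^2$, and suppose that $|\partial^\beta\bar u|\les\eps^{|\beta|}$ on the unit ball around $x$ for $|\beta|\leq N+1$. Then
\[
\|(\lambda+L)\sF^N_\lambda\bar u(x)-\Lambda^N(\lambda,\partial)\bar u(x)\|_2\les\eps^{N+1}.
\]
\end{lem}

\begin{proof}
In the term indexed by $m$, expand $\partial^\beta\bar u(x\pm e_i)$ around $x$ to order $N-|m|$. The remainders contribute $O(\eps^{N+1})$, and so do the terms $\lambda^{j+1}\psi_m\partial^\beta\bar u$ with $|m|+2>N$. In what is left, the coefficient of $\lambda^j\partial^\beta\bar u(x)$ is $L\psi_m-S_m=\Lambda_m$.
\end{proof}

We will also use the following consequence of the mean value and Harnack inequalities \cite{De}, valid for all conductances in $[\delta,1]$:
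\begin{equation}\label{eq:liouville}
Lv=0\text{ on }\Z^d\ \text{ and }\ \sup_s[v]_s<\infty\quad\Longrightarrow\quad v\text{ is constant}.
\end{equation}

\subsection{Stationary correctors are sufficient and necessary}
For $k\in[-\pi/\eps,\pi/\eps]^d$, let
\[
\hat v(k)=\eps^d\sum_{x\in\eps\Z^d}e^{-\ii k\cdot x}\,v(x)\circ\tau_{-x/\eps}.
\]
Then $\|v\|_{2,\eps}^2=(2\pi)^{-d}\int\|\hat v(k)\|_2^2\,dk$, and the transform of $g(x)\varphi(x/\eps)$ is $\hat g(k)\varphi$. Let $\hat f_\eps$ be the transform of $f$ restricted to $\eps\Z^d$. By Poisson summation, it decays rapidly, uniformly in $\eps$, and tends to $\hat f$ locally uniformly. Equation \eqref{eq:pde} becomes
\[
\hat u_\eps(k)=\hat f_\eps(k)G_\eps(k),\qquad G_\eps(k)=\eps^2(\lambda+\cL_\theta)^{-1}1,\qquad(\lambda,\theta)=(\alpha\eps^2,\ii\eps k).
\]
In this subsection $(\lambda,\theta)$ always has this value.

\begin{prop}\label{p:suff}
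If there are stationary correctors up to order $N\geq2$, then $u_\eps$ has an expansion of the form \eqref{eq:exp} with error $O(\eps^{N-1})$. Moreover, (ii) implies (iii) in Theorem~\ref{t:dense}.
\end{prop}

\begin{proof}
Choose $M\geq1$ with $\|\psi_m\|_2\leq M^{|m|}$ for $|m|\leq N$, and let $t=\eps(\sqrt\alpha+|k|)$. If $Mt\leq c(d)$, then $\|\psi^N\|_2\geq1/2$ and
\[
(\lambda+\cL_\theta)\psi^N=\Lambda^N+Z,\qquad\|Z\|_2\leq C(d)(N+1)^{d+1}M^Nt^{N+1}.
\]
We have $\lambda\|\psi^N\|_2\leq|\Lambda^N|+\|Z\|_2$. So if also $\|Z\|_2\leq\lambda/4$, then $|\Lambda^N|\geq\lambda/4$ and
\begin{equation}\label{eq:err}
\|G_\eps(k)-\eps^2\psi^N/\Lambda^N\|_2\leq4\|Z\|_2/(\alpha\lambda).
\end{equation}
For fixed $N$ and small $\eps$, both conditions hold when $|k|\leq\eps^{-1/4}$. Let $\bar u_\eps$ have Fourier transform $\eps^2\hat f_\eps/\Lambda^N$ on this ball and zero elsewhere. Since $\|G_\eps\|_2\leq1/\alpha$, the other frequencies contribute less than any power of $\eps$. Integrating \eqref{eq:err} gives the first claim.

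For the second, $k$ stays bounded. Take $N_\eps=\lfloor c\eps^{-1/\gamma}\rfloor$ and $M=CN_\eps^\gamma$. If $c$ is small, so is $Mt$, and $\|Z\|_2\leq Ce^{-N_\eps}$. We conclude again by \eqref{eq:err}.
\end{proof}

By Jensen's inequality for the spectral measure,
\[
\la G_\eps(k)\ra\geq\frac{\eps^2}{\la(\lambda+\cL_\theta)1\ra}\geq\frac1{\alpha+|k|^2}.
\]
We set $\Psi_\eps(k)=G_\eps(k)/\la G_\eps(k)\ra$ and $\ell_\eps(k)=\eps^2/\la G_\eps(k)\ra>0$. Thus $(\lambda+\cL_\theta)\Psi_\eps=\ell_\eps$.

\begin{prop}\label{p:nec}
Suppose that $u_\eps$ has a two-scale expansion of order $n$ for some $f\neq0$. Then there are stationary correctors up to order $n$. Moreover, there are a ball $D$ and a sequence $\eps\to0$ along which, for a.e.\ $k\in D$,
\begin{equation}\label{eq:nec}
\|\Psi_\eps(k)-\psi^n(\alpha\eps^2,\ii\eps k)\|_2=o(\eps^n).
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal E$ be the complex span of $1,\varphi_1,\ldots,\varphi_J$, let $\Pi\varphi=\varphi-\la\varphi\ra$, and let $\mathcal E_0=\Pi\mathcal E$. Let $v_\eps(k)$ be the orthogonal projection of $\Psi_\eps(k)$ on $\mathcal E$; it has mean one. Choose a ball $D$ on which $|\hat f|$ is bounded below. By \eqref{eq:exp}, along a sequence and for a.e.\ $k\in D$,
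\[
\|\Psi_\eps-v_\eps\|_2=o(\eps^n),\qquad\text{hence}\qquad\|\Pi(\lambda+\cL_\theta)v_\eps\|_2=o(\eps^n).
\]
Let $1\leq l\leq n$, and suppose that the correctors of orders $1,\ldots,l-1$ exist and lie in $\mathcal E_0$. Then $w_\eps=\eps^{-l}(v_\eps-\psi^{l-1})$ lies in $\mathcal E_0$, and
\[
\Pi(\lambda+\cL_\theta)w_\eps\longrightarrow\sum_{|m|=l}\alpha^j(\ii k)^\beta\,\Pi S_m.
\]
On the finite dimensional space $\mathcal E_0$, the operator $\Pi(\lambda+\cL_\theta)$ converges to the injective operator $\cL_0$. Hence $w_\eps$ converges, and the right-hand side belongs to $\cL_0\mathcal E_0$ for a.e.\ $k\in D$. It is a polynomial in $k$, and $\beta$ determines $j$. So $\Pi S_m=\cL_0\psi_m$ for some $\psi_m\in\mathcal E_0$, which is real by uniqueness, and $w_\eps\to\sum_{|m|=l}\alpha^j(\ii k)^\beta\psi_m$. The step $l=n$ gives \eqref{eq:nec}.
\end{proof}

These two propositions prove the equivalence of (i)--(iii) in Theorem~\ref{t:rigid}.

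\section{Correctors of all orders}\label{s:rigid}

A periodic medium has correctors of all orders, obtained by solving \eqref{eq:cor} on a torus. In this section $a$ is any medium with stationary correctors of all orders.

By \eqref{eq:symbol} there is a unique formal series $\lambda(\theta)=\theta\cdot\ah\theta+\cdots$ with $\Lambda(\lambda(\theta),\theta)=0$. Define
\[
E_{\lambda,\theta}(x)=e^{\theta\cdot x}\psi(\lambda,\theta)(x),\qquad
h_\theta(x)=E_{\lambda(\theta),\theta}(x)=e^{\theta\cdot x}\sum_\beta\theta^\beta H_\beta(x).
\]
Then $(\lambda(\theta)+L)h_\theta=0$. The $H_\beta$ are stationary and square integrable, they have mean zero for $\beta\neq0$, and $H_{e_i}=\phi_i$.

Fix $s$, and let $a'$ be a conditionally independent copy of $a$ given $(a(x))_{x\notin Q_s}$. It has the same law as $a$, hence the same $\Lambda$. The functions in the range of $B$ are supported in $Q=Q_{s+1}$.

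\subsection{Resampling is invisible}

\begin{lem}\label{l:key}
Almost surely, $\sum E_{\lambda(\theta),\xi}\,Bh'_\theta=0$ as a formal series in $(\xi,\theta)$.
\end{lem}

\begin{proof}
Fix a large $N$, and let $\lambda^N(\theta)$ be the analytic solution of $\Lambda^N(\lambda,\theta)=0$ near the origin. Fix $\xi,\theta\in\R^d$, and $\zeta\in C_c^\infty(\R^d)$ equal to $1$ near $0$. Put
\[
\lambda=\lambda^N(\eps\theta),\qquad\bar u(x)=\zeta(\eps x)e^{\eps\xi\cdot x},\qquad U=\sF^N_\lambda\bar u,\qquad h=\sF^N_\lambda e^{\eps\theta\cdot x},
\]
and define $U',h'$ in the same way from $a'$. Since $U$ and $U'$ have finite support, summation by parts gives
\[
\sum UBh'=\sum(U-U')(\lambda+L')h'+\sum h'\big[(\lambda+L')U'-(\lambda+L)U\big].
\]
Each sum on the right has $O(\eps^{-d})$ non-zero terms. By Lemma~\ref{l:taylor}, both $(\lambda+L')h'$ and the bracket are $O(\eps^{N+1})$ in $L^2$ at these sites. Hence $\la|\sum UBh'|\ra\les\eps^{N+1-d}$.

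For small $\eps$ the cutoff equals $1$ on $Q$. Then $\sum UBh'$ is a random analytic function of $(\eps\xi,\eps\theta)$, whose Taylor series agrees with the series in the statement up to degree $N$. After division by $\eps^{N-d}$ it tends to zero in probability. So its homogeneous terms of degree at most $N-d$ vanish at $(\xi,\theta)$ almost surely. Now let $(\xi,\theta)$ range over a countable dense set, and let $N\to\infty$.
\end{proof}

\begin{lem}\label{l:span}
Almost surely, every function on $Q$ is the restriction of $\sF q$ for some polynomial $q$.
\end{lem}

\begin{proof}
Let $V$ be the space of all $\sF q$. The operator $\nabla\cdot\ah\nabla$ on $\R^d$ maps homogeneous polynomials of degree $l+2$ onto those of degree $l$. By \eqref{eq:symbol} and induction on the degree, $\Lambda(0,\partial)$ maps polynomials onto polynomials. Every function on $Q_{R-1}$ is the restriction of a polynomial, so by \eqref{eq:poly} $L$ maps $V|_{Q_R}$ onto $\R^{Q_{R-1}}$. Therefore the orthogonal complement of $V|_{Q_R}$ in $\R^{Q_R}$ has dimension at most $|Q_R|-|Q_{R-1}|\leq CR^{d-1}$.

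Call a translate of $Q$ bad if it supports a non-zero function orthogonal to $V$. The space of polynomials is translation invariant, so all translates have the same probability $p$ of being bad. Disjoint bad translates give linearly independent functions, and $Q_R$ contains $cR^d$ disjoint translates. Thus $cR^dp\leq CR^{d-1}$ for all large $R$, and $p=0$.
\end{proof}

\begin{prop}\label{p:tail}
Almost surely $h'_\theta=h_\theta$ and $Bh_\theta=0$. Every $H_\beta$ is $\cT$-measurable.
\end{prop}

\begin{proof}
Write $Bh'_\theta=\sum_\beta\theta^\beta\rho_\beta$. Suppose that $\rho_\beta\neq0$, with $|\beta|$ minimal. The coefficient of $\xi^\kappa\theta^\beta$ in Lemma~\ref{l:key} gives $\sum\rho_\beta\sF(x^\kappa)=0$ for every $\kappa$. This contradicts Lemma~\ref{l:span}. Hence $Bh'_\theta=0$, and so $(\lambda(\theta)+L)(h'_\theta-h_\theta)=0$.

Suppose next that $H'_\beta\neq H_\beta$, with $|\beta|$ minimal. The last identity gives $L(H'_\beta-H_\beta)=0$. Apply the ergodic theorem to $a$ and to $a'$ separately. It shows that $[H'_\beta-H_\beta]_R$ is bounded, and that the average of $H'_\beta-H_\beta$ on $Q_R$ tends to zero. This contradicts \eqref{eq:liouville}.

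It follows that $H_\beta$ has zero conditional variance given $(a(x))_{x\notin Q_s}$. Since $s$ is arbitrary, it is $\cT$-measurable.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rigid}}
It remains to show that $a$ is periodic when $\cT$ is finite. The shifts permute the atoms of $\cT$, so some sublattice $K\Z^d$ fixes them all. Every $\cT$-measurable stationary field is then $K\Z^d$-periodic. This applies to the $H_\beta$ and to $\bar a=\la a\,|\,\cT\ra$. By ergodicity, $H_\beta$ has zero average over a period for $\beta\neq0$.

On $K\Z^d$-periodic functions, consider
\[
M_\theta g(x)=\sum_{y\sim x}\bar a_{xy}\big(e^{\theta\cdot(y-x)}g(y)-g(x)\big),\qquad\theta\in\R^d.
\]
The matrix $M_\theta+2d$ is non-negative and irreducible. So $M_\theta$ has a simple top eigenvalue and a positive eigenvector $g_\theta$ of average one, both real analytic on $\R^d$.

Conditioning $(\lambda(\theta)+L)h_\theta=0$ on $\cT$ shows that $\sum_\beta\theta^\beta H_\beta$ is a formal eigenvector of $M_\theta$, with average one and constant term $1$. Such a formal eigenvector and its eigenvalue are determined order by order, because $M_0$ is invertible on functions of average zero. Hence it is the Taylor series of $g_\theta$. By Proposition~\ref{p:tail} and analytic continuation,
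\begin{equation}\label{eq:allth}
B(e^{\theta\cdot x}g_\theta)=0\qquad\text{for all }\theta\in\R^d.
\end{equation}

Suppose that $b\neq0$. Among the endpoints of the finitely many edges where $b\neq0$, choose $x$ minimizing $x_1+\cdots+x_d$. Then $b_l(x-e_l)=0$ for all $l$, and $b_i(x)\neq0$ for some $i$. Put $\sigma_i=1$ and $\sigma_l=-1$ for $l\neq i$. As $t\to\infty$, $e^{-t}M_{t\sigma}$ converges to the operator
\[
g\mapsto\sum_l\bar a_{y,y+\sigma_le_l}\,g(y+\sigma_le_l),
\]
which is non-negative and irreducible on the torus. Along a sequence, $g_{t\sigma}$ converges to a non-negative eigenvector $g$ of this operator with average one. By irreducibility $g>0$. At the point $x$, \eqref{eq:allth} reads
\[
\sum_lb_l(x)\big(e^{t\sigma_l}g_{t\sigma}(x+e_l)-g_{t\sigma}(x)\big)=0.
\]
Dividing by $e^t$ and passing to the limit gives $b_i(x)g(x+e_i)=0$, a contradiction.

Thus $a'=a$ almost surely, for every $s$. So $a$ is $\cT$-measurable, and therefore periodic. \qed

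\section{Block factors and the order $d/2+2$}\label{s:barrier}

Let $d\geq2$ and let $a$ be a block factor. Assume that, for some $f\neq0$, there is an expansion of integer order $n\geq d/2+2\geq3$. The conclusions of Proposition~\ref{p:nec} only involve functions of $a$, so we may take $\Omega$ to be the space of the variables $X_x$. In this section $a'$ is obtained by replacing the $X_x$ in a fixed box by independent copies.

\subsection{Vanishing of the multipoles}
Lemma~\ref{l:key} loses $d$ orders. Independence allows us to lose only about $d/2$.

\begin{lem}\label{l:multi}
Almost surely, for every $i$ and every polynomial $q$ of degree at most $3$,
\begin{equation}\label{eq:multi}
\sum(\sF q)B\Phi_i'=0,\qquad\sum\chi_iB\Phi_i'+\sum\chi_i'B\Phi_i=0.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1.} Let $Y$ be a bounded function of finitely many of the original and resampled variables. For $\varphi\in L^2(\Omega)$, set
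\[
T\varphi(z)=\sum_xe^{-\ii z\cdot x}\la Y(\varphi(x)-\varphi'(x))\ra.
\]
By exchangeability, the coefficients equal $\la\tilde Y\varphi(x)\ra=\la\tilde Y(-x)\varphi\ra$, where $\tilde Y$ is a bounded centered function of finitely many $X_x$. The translates of $\tilde Y$ split into finitely many orthogonal families. By Bessel's inequality, $T$ is bounded from $L^2(\Omega)$ to $L^2([-\pi,\pi]^d)$.

Let $\lambda=\alpha\eps^2$ and $U_k(x)=e^{\ii\eps k\cdot x}\Psi_\eps(k)(x)$. This is the bounded solution of $(\lambda+L)U_k=\ell_\eps(k)e^{\ii\eps k\cdot x}$. Hence $U_k-U'_k=(\lambda+L')^{-1}BU_k$, which is summable. By the symmetry of the resolvent,
\begin{equation}\label{eq:T}
T[\Psi_\eps(k)](\eps(p-k))=\frac1{\ell_\eps(p)}\Big\la Y\sum U_kBU'_{-p}\Big\ra.
\end{equation}

\emph{Step 2.} We expand both sides for $k,p\in D$, along the sequence of Proposition~\ref{p:nec}. Let $E^n_{\lambda,\theta}=e^{\theta\cdot x}\psi^n$, and define the analytic functions
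\[
F(\lambda,\xi,\theta)=\Big\la Y\sum E^n_{\lambda,\xi}\,B(E^n_{\lambda,\theta})'\Big\ra,\qquad\Lambda^*(\lambda,\theta)=\la(\lambda+\cL_\theta)\psi^n\ra.
\]
The function $\Lambda^*$ satisfies \eqref{eq:symbol}. We use \eqref{eq:nec} together with four facts: $U_{-p}=\overline{U_p}$; $U_k=1+O(\eps)$ in $L^2$ on finite sets; $B1=0$; and $|\la(\lambda+\cL_{\ii\eps p})\varphi\ra|\les\eps\|\varphi\|_2$. Since $n\geq3$, they give, for a.e.\ $(k,p)$,
\[
\Big\la Y\sum U_kBU'_{-p}\Big\ra=F+o(\eps^4),\qquad F=O(\eps^2),\qquad\ell_\eps(p)=\Lambda^*+o(\eps^4),
\]
at $(\lambda,\xi,\theta)=(\alpha\eps^2,\ii\eps k,-\ii\eps p)$. So the right-hand side of \eqref{eq:T} is $F/\Lambda^*+o(\eps^2)$.

On the left, replace $\Psi_\eps(k)$ by $\psi^n$. For a.e.\ $k$, the error has norm $o(\eps^{n-d/2})=o(\eps^2)$ in $L^2(D,dp)$. Divided by $\eps^2$, it tends to zero in measure on $D\times D$, hence almost everywhere along a subsequence. Writing $k=p-z$, we obtain for a.e.\ small $z$ and a.e.\ $p\in D\cap(D+z)$
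\begin{equation}\label{eq:polyk}
\frac F{\Lambda^*}=\sum_{|m|\leq n}\eps^{|m|}\alpha^j(\ii(p-z))^\beta\,T\psi_m(\eps z)+o(\eps^2).
\end{equation}
For fixed $z$, the sum is a polynomial in $p$ of degree at most $n$.

\emph{Step 3.} Let $\lambda^*(\theta)=\theta\cdot\ah\theta+\cdots$ solve $\Lambda^*(\lambda^*(\theta),\theta)=0$. Then
\[
F(\lambda,\xi,\theta)=F(\lambda^*(\theta),\xi,\theta)+\Lambda^*(\lambda,\theta)\tilde F(\lambda,\xi,\theta),
\]
with $\tilde F$ analytic near the origin. In \eqref{eq:polyk}, $\tilde F$ is a quadratic polynomial in $p$ up to $O(\eps^3)$.

Suppose that the lowest non-zero homogeneous part $F_l$ of $F(\lambda^*(\theta),\xi,\theta)$ has degree $l\leq4$. Divide \eqref{eq:polyk} by $\eps^{l-2}$. For a.e.\ small $z$, the function
\[
p\mapsto\frac{F_l(\ii(p-z),-\ii p)}{\alpha+p\cdot\ah p}
\]
is then a limit of polynomials of bounded degree on a set of positive measure. So it is a polynomial, and its numerator vanishes at every complex $p$ with $p\cdot\ah p=-\alpha$. The numerator is polynomial in $z$, so this holds for all complex $z$. By homogeneity $F_l=0$, a contradiction.

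\emph{Step 4.} Since $Y$ is arbitrary, the Taylor coefficients of degree at most $4$ of
\[
\sum E^n_{\lambda^*(\theta),\xi}\,B(E^n_{\lambda^*(\theta),\theta})'
\]
vanish almost surely. Up to terms of order at least $4$, which do not contribute to these coefficients because $B1=0$,
\[
E^n_{\lambda,\xi}=\sum_{|\beta|\leq3}\xi^\beta\sF(x^\beta/\beta!)-\lambda\sum_i\xi_i\chi_i.
\]
The coefficients of $\xi^\beta\theta_i$ give the first identity in \eqref{eq:multi}. Exchanging $a$ and $a'$, we also get $\sum\Phi_iB\sF'q=0$. The coefficient of $\xi_i\theta_i^3$ is
\[
\sum\Phi_iB\sF'(x_i^3/6)-(\ah)_{ii}\Big(\sum\chi_iB\Phi_i'+\sum\Phi_iB\chi_i'\Big),
\]
which gives the second identity.
\end{proof}

\subsection{A conservation law}
We call $w:\Z^d\to\R$ \emph{localized}, with constant $A$, if for all $s\geq0$
\begin{equation}\label{eq:loc}
\|w\|_{\ell^2(|x|_\infty\geq s)}+(1+s)\|\nabla w\|_{\ell^2(|x|_\infty\geq s)}\leq A(1+s)^{-(d+1)/2}.
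\end{equation}
If $w$ is localized and $Lw$ has finite support, then
\begin{equation}\label{eq:green}
\sum vLw=\sum wLv\qquad\text{whenever }[v]_s\les s^2\text{ and }[Lv]_s\les1.
\end{equation}
Indeed, Caccioppoli's inequality gives $[\nabla v]_s\les s$, so a cutoff at scale $s$ produces an error $O(s^{-1/2})$.

\begin{prop}\label{p:cons}
Almost surely, for each $i$, the function $W=\phi_i'-\phi_i$ is localized and
\begin{equation}\label{eq:cons}
L'(\Phi_i+W)=0,\qquad\sum W=0,\qquad\sum W^2=-2\sum W\phi_i.
\end{equation}
\end{prop}

\begin{proof}
We have $L'W=-B\Phi_i$ and $LW=-B\Phi'_i$. The first equation has a solution of finite energy. That solution is bounded, since truncating it above its maximum modulus on the resampled region does not increase its energy. By \eqref{eq:liouville} it differs from $W$ by a constant, so $\nabla W\in\ell^2$.

By \eqref{eq:multi}, $\rho=LW$ is orthogonal to $\sF q$ whenever $\deg q\leq2$. Apply Lemma~\ref{l:reg}(ii) of the appendix with $a^R=a$ and one large $R$. It gives $|\sum\rho v|\les s^{-5/2}[v]_s$ whenever $Lv=0$ on $Q_s$ and $s\geq R$. By Lemma~\ref{l:decay}, $W$ is localized up to a constant. The constant is zero by the ergodic theorem.

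Applying \eqref{eq:green} to $v=\sF(x_1^2)$ gives $\sum W=0$. Applying it to $\chi_i$ and $\chi_i'$ and using \eqref{eq:low}, we turn the second identity in \eqref{eq:multi} into $\sum W(\phi_i+\phi_i')=0$.
\end{proof}

By Fubini's theorem, we can fix a realization $a$ which satisfies the ergodic theorems used in the appendix, and for which Proposition~\ref{p:cons} holds for almost every resampling of every box. From now on constants may depend on this realization.

Call a finite modification $a'$ of $a$ \emph{admissible} if, for each $i$, some localized $W$ satisfies \eqref{eq:cons}. The admissible modifications in a given box form a closed set. Indeed, the localized $W$ with $LW$ supported in a given box form a finite dimensional space. On this space $\|\nabla W\|_{\ell^2}$ is a norm, and the energy estimate bounds it uniformly for solutions of \eqref{eq:cons}.

\subsection{Proof of Theorem~\ref{t:barrier}}
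Suppose that the block factor is not constant. Then there is $\kappa>0$ such that $\P(|a(0)-c|\geq\kappa)>0$ for every diagonal matrix $c$.

\emph{Step 1: a homogeneous region with a defect.} We first show that, for all $R$ and $\eta>0$, there is a matrix $c$ with
\begin{equation}\label{eq:ramsey}
\P\big(|a(x)-c|\leq\eta\text{ for all }x\in Q_{R+1}\big)>0.
\end{equation}
Partition $[\delta,1]^d$ into finitely many pieces of diameter at most $\eta$, and order $\Z^d$ lexicographically. Take independent copies $X^1,\ldots,X^M$ of $X_0$. Color each subset of $\{1,\ldots,M\}$ of size $|Q_r|$ by the piece containing the value of $A$ at the corresponding variables, taken in increasing order of the indices. For large $M$, Ramsey's theorem always provides a monochromatic set of size $|Q_{R+1+r}|$. So some fixed set is monochromatic, with a fixed color, with positive probability. Place its variables on $Q_{R+1+r}$ in increasing order. Since the order on $\Z^d$ is translation invariant, \eqref{eq:ramsey} follows.

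Now resample our fixed realization in $Q_{R+1+r}$, and then once more in $Q_r$. With positive probability, the first resampling realizes the event in \eqref{eq:ramsey} and the second puts $a(0)$ at distance at least $\kappa$ from $c$. Let $\eta\to0$ and use closedness. For each large $R$ we obtain admissible $a^1,a^2$ and a matrix $c_R$ such that
\begin{gather*}
a^1=c_R\text{ on }Q_{R+1},\qquad a^1=a\text{ off }Q_{R+1+2r},\\
b:=a^2-a^1=0\text{ off }Q_{2r},\qquad|b(0)|\geq\kappa.
\end{gather*}
Let $L^1,L^2$ be their operators. For a given $i$, let $W^1,W^2$ be the functions in \eqref{eq:cons}. Put $\phi^1=\phi_i+W^1$ and $w=W^2-W^1$. Subtracting the two instances of \eqref{eq:cons} gives
\begin{equation}\label{eq:w}
L^2w=-\nabla^*b(e_i+\nabla\phi^1),\qquad\sum w=0,\qquad\sum w^2=-2\sum w\phi^1.
\end{equation}
We will show that the last sum tends to zero as $R\to\infty$. All implicit constants below are independent of $R$.

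\emph{Step 2: the corrector in the homogeneous region.} The energy estimate gives $\|\nabla W^1\|_{\ell^2}\les R^{d/2}$. Also $LW^1$ is supported in $Q_{2R}$. By \eqref{eq:cons} and \eqref{eq:green},
\[
\sum(W^1)^2=-2\sum\chi_iLW^1\les R^d.
\]
Thus $[\phi^1]_s\les1$ for $s\geq R/2$. On $Q_R$, the function $\phi^1$ solves a homogeneous equation with constant coefficients, so
\begin{equation}\label{eq:flat}
|\phi^1|+R|\nabla\phi^1|\les1\qquad\text{on }Q_{R/2}.
\end{equation}
In particular $\|\nabla w\|_{\ell^2}\les1$, by \eqref{eq:w}.

Pass to a subsequence with $c_R\to c$. At scale $R$, the function $x_i+\phi^1$ converges to $x_i$. By Lemma~\ref{l:hom}, its flux converges weakly to $\ah e_i$ outside $[-1,1]^d$. Inside, it converges to $ce_i$. The limit is divergence free, so $ce_i=\ah e_i$ for each $i$, that is, $c=\ah$.

It follows that $a^1$ has property (H) of the appendix along any scales $s_R\geq R$. Indeed, along a subsequence $R/s_R\to t\in[0,1]$, and the weak limit of the flux is identified off the null set $\partial[-t,t]^d$. Hence Lemma~\ref{l:reg} applies to $a^R=a^1$. Let $P_q$ be the functions defined there.

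\emph{Step 3: $w$ is uniformly localized.} The function $\rho=L^1w$ is bounded and supported in $Q_{2r+1}$. By \eqref{eq:green} and $\sum w=0$, it is orthogonal to the constants and to all $P_q$. Let $\mu_l=\sum_{|\beta|=l}|\sum\rho x^\beta|$. Suppose that $C(r)\leq s\leq R$ and that $L^1v$ is constant on $Q_s$. Interior estimates for constant coefficients and the discrete Taylor formula give
\begin{equation}\label{eq:mom}
\Big|\sum\rho v\Big|\les(s^{-1}\mu_1+s^{-2}\mu_2+s^{-3})[v]_s.
\end{equation}
Take $s=R$ and $v=P_q-q-\text{const}$, where $q$ is a monomial of degree $1$ or $2$. By Lemma~\ref{l:reg}(i),
\[
R^{-1}\mu_1+R^{-2}\mu_2\leq o(1)\,(R^{-1}\mu_1+R^{-2}\mu_2+R^{-3}).
\]
So $\mu_1\les R^{-2}$ and $\mu_2\les R^{-1}$. Now \eqref{eq:mom} becomes $|\sum\rho v|\les s^{-3}[v]_s$ for $C(r)\leq s\leq R$.

If instead $s\geq R$ and $L^1v=0$ on $Q_s$, then Lemma~\ref{l:reg}(ii) gives
\[
\Big|\sum\rho v\Big|\les R^{-3}\inf_{P\in\mathcal H}[v-P]_R\les s^{-5/2}[v]_s.
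\]
By Lemma~\ref{l:decay}, and since $w\in\ell^2$, the function $w$ is localized with a constant independent of $R$.

\emph{Step 4: conclusion.} Since $\sum w=0$, we may replace $\phi^1$ by $\phi^1-\phi^1(0)$ in \eqref{eq:w}. Summing over dyadic scales $s$ with \eqref{eq:loc} and \eqref{eq:flat}, we get
\[
\sum w^2\les\sum_{s\leq R/2}s^{-1/2}\frac sR+\sum_{s>R/2}s^{-1/2}\les R^{-1/2}.
\]
The first equation in \eqref{eq:w} and \eqref{eq:flat} then give $\nabla_i^*b_i\to0$, for every $i$. Since $b$ is supported in $Q_{2r}$, this forces $b\to0$, which contradicts $|b(0)|\geq\kappa$. \qed

\section{Random media with expansions of high order}\label{s:constr}

\subsection{Gluing cells: proof of Theorem~\ref{t:checker}}
For a cell $c$ of side $K$, let $(\psi^c_m,\Lambda^c_m)$ solve \eqref{eq:cor} for the periodic extension of $c$, with $\psi^c_m$ periodic and of average zero for $m\neq0$. Let $\partial C_K$ be the set of sites of $C_K$ with a coordinate equal to $0$ or $K-1$. The \emph{label of order $n$} of $c$ is the list
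\[
\big(c(x),\ \psi_m^c(x),\ \Lambda_m^c\ :\ x\in\partial C_K,\ 1\leq|m|\leq n\big).
\]
It consists of at most $C(d)K^{d-1}n^{d+1}$ real numbers, and depends continuously on $c$.

Tile the lattice by cells of side $K$, and define $\psi_m$ to be $\psi^c_m$ on each tile $c$. At a site of a tile $c$, equation \eqref{eq:cor} involves the other tiles only through the values of $a$ and of the correctors on their boundaries. If all tiles have the same label, this equation is identical to the one in the periodic extension of $c$. So the glued fields solve \eqref{eq:cor} up to order $n$.

Choose $K$ with $dK^d>C(d)K^{d-1}(n+2)^{d+1}$. By invariance of domain, the label of order $n+2$ is not injective on $(\delta,1)^{dK^d}$. Take two distinct cells with the same label. In the randomly shifted checkerboard built from them, the glued fields are bounded stationary correctors. Proposition~\ref{p:suff} gives the expansion. \qed

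\subsection{Proof of Theorem~\ref{t:dense}}
We use Marton's inequality \cite{M1,M2} in the following form. Let $\mu$ be a product probability measure on the $M$-th power of a Polish space, and let $E$ be an event with $\mu(E)\geq e^{-h}$. Then $\mu$ and $\mu(\cdot\,|\,E)$ can be coupled so that the expected fraction of coordinates at which they differ is at most $\sqrt{h/(2M)}$.

\emph{Step 1: estimates on a torus.} Put $A_K=K^{d+3}$. On the torus of side $K$, the equation $L\psi=\Lambda+F$ has a unique solution $(\psi,\Lambda)$ with $\psi$ of average zero. By Poincar\'e's inequality,
\[
\max|\psi|+|\Lambda|\leq C(d,\delta)K^{2+d/2}\max|F|.
\]
Moreover $|S_m|\leq5d\max_{|m'|<|m|}\max|\psi_{m'}|$. By induction, for $K$ larger than a constant depending on $d$ and $\delta$,
\begin{equation}\label{eq:torus}
|\psi_m^c|,\ |\Lambda_m^c|\leq A_K^{|m|}.
\end{equation}
The system \eqref{eq:cor} is linear in $(\psi,\Lambda)$, so the same induction gives a stability estimate. If periodic fields of average zero and constants solve it up to order $n$ with errors at most $t$, then they are within $A_K^nt$ of $(\psi_m^c,\Lambda_m^c)$.

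\emph{Step 2: conditioning.} Let $K_0$ be a large integer. For $k\geq1$, set
\[
K_k=K_{k-1}^{2d},\qquad n_k=\lceil K_k^{1/(4d+8)}\rceil,\qquad t_k=A_{K_{k+1}}^{-3n_k}.
\]
Let $r$ be the range of dependence of $a$. Cut $\Z^d$ into cubes of side $K_0$. At the sites within distance $r$ of the complement of their cube, replace $a$ by a fixed value in its support. The resulting cells are i.i.d.; call their law $\nu_0$.

Given $\nu_{k-1}$, form a cell of side $K_k$ from $M_k=(K_k/K_{k-1})^d=K_k^{d-1/2}$ independent cells of law $\nu_{k-1}$. Round each entry of its label of order $n_k$ down to a multiple of $t_k$. By \eqref{eq:torus}, the number of possible outcomes is at most $e^{h_k}$, where
\[
h_k\leq CK_k^{d-1}n_k^{d+2}\log K_k\leq CM_kK_k^{-1/4}\log K_k.
\]
Let $\nu_k$ be the law of this cell conditioned on a most likely outcome.

Compose the couplings given by Marton's inequality. This couples $a|_{C_{K_k}}$ with a cell of law $\nu_k$, so that the expected fraction of sites at which they differ is at most
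\[
\frac{Cr}{K_0}+C\sum_{l\geq1}K_l^{-1/8}(\log K_l)^{1/2}.
\]
We choose $K_0$ so that this is at most $\eta$.

\emph{Step 3: uniform bounds on the correctors.} Let $k\geq1$. Almost surely, a cell $c$ of law $\nu_{k+1}$ consists of cells of side $K_k$ whose labels of order $n_k$ agree within $t_k$. Glue their correctors, and take the constants $\Lambda_m$ from any one of them. The glued fields have average zero. They solve \eqref{eq:cor} for the periodic extension of $c$, up to order $n_k$, with errors at most $Ct_kA_{K_k}^{n_k}$. By Step 1, these fields and constants differ from $(\psi^c_m,\Lambda^c_m)$ by at most
\[
Ct_kA_{K_k}^{n_k}A_{K_{k+1}}^{n_k}\leq2^{-k},
\]
provided that $K_0$ is large.

Given $m\neq0$, let $l\geq1$ be minimal with $n_l\geq|m|$. Then either $l=1$, or $K_l=K_{l-1}^{2d}\leq|m|^{2d(4d+8)}$. Use \eqref{eq:torus} at level $l$ and the last estimate at the later levels. For all $k\geq l$ and $\nu_k$-almost every $c$, this gives
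\begin{equation}\label{eq:gevrey}
|\psi^c_m|,\ |\Lambda^c_m|\leq A_{K_l}^{|m|}+1\leq(C|m|^\gamma)^{|m|}.
\end{equation}

\emph{Step 4: passing to the limit.} Take the coupled pair of cells of side $K_k$, together with the $\psi_m$ and $\Lambda_m$ of the second cell, replaced by zero for $|m|>n_k$. Extend everything periodically and shift uniformly. By \eqref{eq:gevrey}, we obtain shift invariant laws for $(a,\tilde a,(\psi_m),(\Lambda_m))$ on a fixed compact product space. Take a weak limit point as $k\to\infty$.

The first marginal of the limit is the law of $a$. The equations \eqref{eq:cor} for $\tilde a$, the bounds \eqref{eq:gevrey} and the condition on the support are closed conditions, so they hold almost surely. The event $\{a(0)\neq\tilde a(0)\}$ is open, so it has probability at most $\eta$.

Finally, consider the ergodic decomposition of the limit. Since $a$ is ergodic, almost every component has the same first marginal. In almost every component the $\Lambda_m$ are constants, because they are shift invariant. We choose such a component with $\P(a(0)\neq\tilde a(0))\leq\eta$. This proves (i) and (ii), and (iii) follows from Proposition~\ref{p:suff}. \qed

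\section{Discussion: disorder vs local freedom}\label{s:disc}

Theorem~\ref{t:dense} shows that entropy does not limit the order of the two-scale expansion. Our obstructions come instead from the freedom to resample a box while keeping its exterior. The non-periodic media of Theorem~\ref{t:dense} avoid them by storing their correctors in the tail $\sigma$-field, which by Theorem~\ref{t:rigid} must be infinite.

In the generality of Theorem~\ref{t:dense}, one cannot ask $\tilde a$ to be weakly mixing. For a genuine two-phase medium in $d=1$, the gradient $\nabla\phi=\ah/a-1$ takes two values $s<0<t$. If $\phi$ is stationary, then $\exp(2\pi\ii\phi/(t-s))$ is an eigenfunction of the shift, with eigenvalue $\exp(2\pi\ii s/(t-s))\neq1$. We do not know whether $\tilde a$ can be taken mixing when $d\geq2$.

We also do not know whether the additive constant $2$ in Theorem~\ref{t:barrier} is needed. That theorem and the last assertion of Theorem~\ref{t:rigid} use the correctors generated by the massive term, and we have not proved them for $\alpha=0$. Finally, Lemma~\ref{l:span} relies on the lattice, so a version of Theorem~\ref{t:rigid} on $\R^d$ would need a different argument.

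\appendix

\section{Large scale regularity and decay}

We collect the standard arguments used in Section~\ref{s:barrier}. The medium has stationary correctors up to order $3$. We fix a realization $a$ for which $\sup_s[\psi_m]_s<\infty$ for $|m|\leq3$, and $(a\nabla\Phi_i)(s\,\cdot)\rightharpoonup\ah e_i$ in $L^2_{\rm loc}$. By the ergodic theorem, almost every realization qualifies. Lattice functions are extended to $\R^d$ as step functions.

A sequence of conductances $a^s$, with operators $L^s$ and scales $s\to\infty$, has \emph{property (H)} if the following holds for every open set $O$. Suppose that $s^{-1}v_s(s\,\cdot)\to v$ in $L^2_{\rm loc}(O)$, and that $(\nabla v_s)(s\,\cdot)$ and $s(L^sv_s)(s\,\cdot)$ are bounded in $L^2_{\rm loc}(O)$. Then $(a^s\nabla v_s)(s\,\cdot)\rightharpoonup\ah\nabla v$ in $L^2_{\rm loc}(O)$.

\begin{lem}\label{l:hom}
The constant sequence $a^s=a$ has property (H).
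\end{lem}

\begin{proof}
Let $\zeta\in C_c^\infty(O)$ and $\zeta_s=\zeta(\cdot/s)$. Testing $Lv_s$ with $\zeta_s\phi_i$ gives $s^{-d}\sum\zeta_s\nabla\phi_i\cdot a\nabla v_s=O(1/s)$. Testing $L\Phi_i=0$ with $\zeta_sv_s$ gives
\[
s^{-d}\sum\zeta_s\nabla\Phi_i\cdot a\nabla v_s\to-\int v\,\nabla\zeta\cdot\ah e_i.
\]
Subtracting the first relation from the second proves the claim.
\end{proof}

\begin{lem}\label{l:reg}
For $R$ in a sequence tending to infinity, let $a^R$ be conductances in $[\delta,1]$ equal to $a$ off $Q_{2R}$. Assume that they have property (H) along any scales $s_R\geq R$. For a homogeneous polynomial $q$ of degree $l\in\{1,2\}$, let $P_q=\sF q+W_q$, where $\nabla W_q\in\ell^2$ and $L^RP_q=L\sF q$. Let $\mathcal H$ be the span of $1$ and the $P_q$ with $\nabla\cdot\ah\nabla q=0$.
\begin{itemize}
\item[(i)] For any $s_R\geq R$, after subtracting constants, $s_R^{-l}P_q(s_R\,\cdot)\to q$ in $L^2_{\rm loc}$.
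\item[(ii)] If $R$ is large, $s\geq R$ and $L^Rv=0$ on $Q_s$, then
\[
\inf_{P\in\mathcal H}[v-P]_R\leq C(R/s)^{5/2}[v]_s.
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The rescaled $\sF q$ converges to $q$, and the energy estimate gives $\|\nabla W_q\|_{\ell^2}\les R^{l-1+d/2}$. Up to constants and subsequences, $s_R^{-l}W_q(s_R\,\cdot)$ therefore converges in $L^2_{\rm loc}$ to some $\bar W$ with $\nabla\bar W\in L^2(\R^d)$. By (H) and \eqref{eq:poly}, $\nabla\cdot\ah\nabla(q+\bar W)=\nabla\cdot\ah\nabla q$. So $\bar W$ is constant.

(ii) We claim that there is $\vartheta\in(0,1/2)$ such that, for large $R$, all $s\geq R$ and all $v$ as in the statement,
\[
\inf_{P\in\mathcal H}[v-P]_{\vartheta s}\leq\vartheta^{5/2}[v]_s.
\]
Take a sequence of counterexamples with $R\to\infty$ and $[v]_s=1$. By Caccioppoli's inequality, Rellich's theorem and (H), a subsequence of $v(s\,\cdot)$ converges in $L^2_{\rm loc}((-1,1)^d)$ to an $\ah$-harmonic function. On $[-\vartheta,\vartheta]^d$ this function is within $C\vartheta^3$ of its quadratic Taylor polynomial. By (i), that polynomial is a limit of rescaled elements of $\mathcal H$. This is a contradiction if $C\vartheta^3<\vartheta^{5/2}$.

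Elements of $\mathcal H$ satisfy $L^RP=0$, so the claim can be iterated down to scale $R$.
\end{proof}

\begin{lem}\label{l:decay}
Let $d\geq2$, and let $L$ have arbitrary conductances in $[\delta,1]$. Suppose that $\|\nabla w\|_{\ell^2}\leq A$, and that $\rho=Lw$ is supported in $Q_{s_0}$ with $\sum\rho=0$. Suppose also that $|\sum\rho v|\leq As^{-5/2}[v]_s$ whenever $s\geq s_0$ and $Lv=0$ on $Q_s$. Then, after subtracting a constant, $w$ is localized with constant $C(d,\delta,s_0)A$.
\end{lem}

\begin{proof}
Let $g$ be a vector field supported off $Q_{s+1}$ with $\|g\|_{\ell^2}=1$. Let $v$ be a finite energy solution of $Lv=\nabla^*g$, with average zero on $Q_s$. By Poincar\'e's inequality, $[v]_s\les s^{1-d/2}$. Hence
\[
\Big|\sum g\cdot\nabla w\Big|=\Big|\sum\rho v\Big|\les As^{-(d+3)/2},
\]
which is the gradient bound in \eqref{eq:loc}. Now apply Poincar\'e's inequality on the connected annuli $Q_{4s}\setminus Q_s$. The averages of $w$ on consecutive dyadic annuli differ by $O(As^{-d-1/2})$, so they converge. Subtracting their limit gives the remaining bound.
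\end{proof}

\end{document}
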